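\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,mathtools}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\rd}{\mathrm{d}}

\title{On the Minimax Optimality of Capacity-Achieving Inputs for Arbitrary Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies how well the input of an arbitrary channel can be estimated from $n$ observations when the capacity-achieving distribution is used as the prior. It is shown that the posterior attains every polynomial minimax rate: if some estimator has worst-case relative entropy risk $O(n^{-a})$ with $0<a\le1$, then the posterior has squared Hellinger risk $O(n^{-a})$, uniformly over all inputs. No smoothness, convexity or prior mass condition is needed, and the bounds are explicit for each $n$. A minimax risk of $d/n$ is matched up to a factor of order $\log d$. This factor is shown to be necessary in general, and it disappears when relative entropy and squared Hellinger distance are comparable. For the Gaussian channel with any compact constraint set in $\mathbb{R}^m$, a posterior sample is shown to lie within $1.861\sqrt{m}$ of the true input in root mean square, and this constant is sharp.
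\end{abstract}

\section{Introduction}
We consider a channel $\{P_x: x\in\X\}$ whose input is held fixed for $n$ uses, so that
\begin{align}
Y_1,\dots,Y_n \text{ are i.i.d.\ with law } P_x. \label{eq:channel}
\end{align}
The set $\X$ is arbitrary and incorporates any amplitude constraint. Two optimization problems are attached to \eqref{eq:channel}. The first is the capacity
\begin{align}
C_n\coloneqq\sup_{P_X} I(X;Y^n). \label{eq:capacity}
\end{align}
The second is the minimax risk of estimating $P_x$ from $n-1$ observations,
\begin{align}
R_n\coloneqq\inf_{\hat P}\sup_{x\in\X}\E_x\big[D\big(P_x\,\|\,\hat P(\cdot\mid Y^{n-1})\big)\big]. \label{eq:minimax}
\end{align}
An optimizer of \eqref{eq:capacity} is defined without reference to \eqref{eq:minimax}, and it is almost never known explicitly. We ask whether Bayes' rule with this prior nevertheless estimates at the minimax rate, at every input, including inputs far from its support. In this work the answer is shown to be yes whenever $R_n$ has order $n^{-a}$ with $0<a\le1$.

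The question matters in two fields. In information theory it asks how much of the link between information and estimation \cite{GSV} survives when both sides are optimized over the input. In statistics the optimizer of \eqref{eq:capacity} is the finite-sample \emph{reference prior}, which has long been proposed as a default choice of prior \cite{Bernardo,BBM}.

\subsection{Prior Work}
The optimal input of the amplitude constrained Gaussian channel is discrete in one dimension \cite{Smith} and consists of concentric circles in two \cite{SBD}. Dytso, Al, Poor and Shamai \cite{DAPS} found the largest radius $\bar R_m$ of a ball in $\mathbb{R}^m$ for which a single sphere achieves capacity, and showed that $\bar R_m/\sqrt m\to c\approx1.861$. They compared it with the largest radius for which a single sphere is least favorable for estimation \cite{Berry}, which grows only as $1.151\sqrt m$. The two problems therefore have different optimizers even for a ball. That comparison, and their question about general MIMO channels, are the starting point of this paper. The scalar optimizer is now understood in detail \cite{BD,Fan}, but no such description is available for general channels.

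The capacity-achieving mixture is exactly minimax for the \emph{cumulative} relative entropy risk \cite{Kemperman,Haussler}. Yang and Barron \cite{YB} observed that the time average of the predictions of such a mixture has risk at most $C_n/n$. This bound loses a factor $\log n$ in parametric models, and it does not concern the posterior. Compton et al.\ \cite{Compton} remove logarithmic factors from it by first localizing with a separate estimator. Exact solutions of \eqref{eq:minimax} use a different prior, which maximizes a conditional mutual information \cite{Komaki,BG}.

General theorems on posterior contraction \cite{GGV,Zhang} require a lower bound on the prior mass near the true input. A capacity-achieving prior is typically singular and may have no mass there. In regular parametric models Jeffreys' prior is asymptotically optimal in \eqref{eq:capacity} \cite{CB}, but this gives no guarantee at a fixed $n$. Abbott and Machta \cite{AM}, following \cite{MTAM}, showed numerically that Jeffreys' posterior can be badly biased in high dimensions while the capacity-achieving posterior is not. To our knowledge, no frequentist risk bound for the latter has been published for general channels.

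Our proofs borrow the idea of local complexity and of robust Hellinger tests from Le Cam and Birg\'e \cite{LeCam,Birge}. The bounded test statistic is the one used in $\rho$-estimation \cite{BB}, and the change of measure argument follows \cite{Zhang,XR}. The new step is to apply the optimality conditions for \eqref{eq:capacity} to the law of a posterior sample. This replaces the prior mass condition.

\subsection{Paper Outline and Contributions}
The paper is organized as follows:
\begin{enumerate}
\item Section~\ref{sec:optimal} recalls the optimality conditions for \eqref{eq:capacity} and defines a local capacity;
\item Section~\ref{sec:main} states the main result, Theorem~\ref{thm:main}, together with a risk inequality for arbitrary priors, a matching counterexample, and a sharp bound for Gaussian channels;
\item Section~\ref{sec:bounds} bounds the local capacity in terms of the minimax risk;
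\item Section~\ref{sec:inequality} bounds the risk of the posterior by the local capacity and proves the main result;
\item Section~\ref{sec:gaussian} shows that the constant $c$ of \cite{DAPS} governs every amplitude constrained Gaussian channel; and
\item Section~\ref{sec:discussion} discusses the limitations of the results.
\end{enumerate}

\subsection{Definitions and Notation}
Logarithms are natural. The spaces $\X$ and $\Y$ are standard Borel, and $P_x$ has a jointly measurable density $p_x$ with respect to a $\sigma$-finite measure, which is omitted from integrals. We write
\begin{align*}
h^2(P,Q)\coloneqq\int(\sqrt p-\sqrt q)^2,\qquad h(x,x')\coloneqq h(P_x,P_{x'}).
\end{align*}
For a prior $\mu$ let $Q_k^\mu\coloneqq\int P_x^k\,\mu(\rd x)$, where $P_x^k$ is the $k$-fold product, and let
\begin{align*}
i_k(x,\mu)\coloneqq D(P_x^k\|Q_k^\mu),\qquad I_k(\mu)\coloneqq\int i_k(x,\mu)\,\mu(\rd x).
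\end{align*}
Thus $I_k(\mu)=I(X;Y^k)$ for $X\sim\mu$.

Fix $\mu$ and a true input $x$ with $i_n(x,\mu)<\infty$. For $k\le n$, draw $Y^k\sim P_x^k$ and then draw $X'$ from the posterior of $\mu$ given $Y^k$. The \emph{posterior risk} is
\begin{align}
H_k(x)\coloneqq\E\big[h^2(x,X')\big].
\end{align}
Let $Q^\mu(\cdot\mid Y^{j-1})$ be the Bayes predictive law of $Y_j$, and let
\begin{align}
K_j(x)&\coloneqq\E_x\big[D\big(P_x\|Q^\mu(\cdot\mid Y^{j-1})\big)\big]\notag\\
&=i_j(x,\mu)-i_{j-1}(x,\mu). \label{eq:chain}
\end{align}
For $n\ge2$, average these predictive laws over $\lceil n/2\rceil<j\le n$. The result is a competitor in \eqref{eq:minimax}, and we denote its relative entropy risk at $x$ by $\bar K(x)$.

We use the following standard facts \cite{PW}. For every prior $\nu$ and every law $Q$ on $\Y^n$,
\begin{align}
\int D(P_x^n\|Q)\,\nu(\rd x)=I_n(\nu)+D(Q_n^\nu\|Q). \label{eq:golden}
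\end{align}
The Donsker--Varadhan inequality states that
\begin{align}
\E_P[g]\le D(P\|Q)+\log\E_Q[\eu^{g}]. \label{eq:DV}
\end{align}
If $Q\ge\alpha Q'$ for probability measures $Q,Q'$, then
\begin{align}
D(P\|Q)\le D(P\|Q')+\log(1/\alpha). \label{eq:dom}
\end{align}
The increments $I_k(\nu)-I_{k-1}(\nu)$ are nonnegative and nonincreasing in $k$. Finally, $h^2\le D$, total variation distance is at most $h$, and $h^2(P^k,Q^k)\le k\,h^2(P,Q)$.

\section{The Optimal Input Distribution}
\label{sec:optimal}
We assume throughout that $C_n<\infty$. The only property of the optimizer that we need is the following classical one \cite{Kemperman,PW}.

\begin{theorem}\emph{(Optimality Conditions)} \label{thm:KKT}
If $\mu$ attains the supremum in \eqref{eq:capacity}, then
\begin{subequations}
\begin{align}
i_n(x,\mu)&\le C_n\quad\text{for every }x\in\X,\\
i_n(x,\mu)&=C_n\quad\text{for $\mu$-almost every }x.
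\end{align}
\end{subequations}
\end{theorem}

An optimizer exists, for example, for the Gaussian channel with compact $\X$, and for any closed family of laws on a finite alphabet. It need not be unique, and our results hold for every optimizer.

\subsection{Local Capacity}
The capacity $C_n$ counts distinguishable inputs in all of $\X$. For estimation at $x$, only inputs near $x$ should count. We therefore charge each input for its distance from $x$.

\begin{definition}
The \emph{local capacity} at $x$ is
\begin{align}
\Lambda_n(x)\coloneqq\sup_\nu\Big\{I_n(\nu)-\frac{n}{48}\int h^2(x,x')\,\nu(\rd x')\Big\}, \label{eq:local}
\end{align}
where $\nu$ ranges over all priors on $\X$.
\end{definition}

Clearly $0\le\Lambda_n(x)\le C_n$. In a regular parametric model $C_n$ grows like $\log n$, whereas $\Lambda_n(x)$ will be seen to stay bounded.

\section{Main Result}
\label{sec:main}
Define the effective dimension
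\begin{align}
d_n\coloneqq\max_{1\le j\le n} jR_j.
\end{align}

\begin{theorem}\emph{(Minimax Rates of Capacity-Achieving Inputs)} \label{thm:main}
Let $n\ge2$ and let $\mu$ attain $C_n$. For every $x\in\X$ and every integer $k$ with $n/2\le k\le n$,
\begin{align}
H_k(x)\le48\,r_n,\qquad \bar K(x)\le12\,r_n, \label{eq:main}
\end{align}
where $r_n$ may be taken to be any of the following:
\begin{itemize}
\item[(a)] $\frac1n\sum_{j=1}^nR_j$, for every channel;
\item[(b)] $\frac1n(d_n+1)\big(8+\log(d_n+1)\big)$, for every channel;
\item[(c)] $R_{\lfloor n/(48\kappa)\rfloor+1}$, if for some $\kappa\ge1$
\begin{align}
D(P_{x'}\|P_{x''})\le\kappa\,h^2(x',x'')\quad\text{for all }x',x''; \label{eq:kappa}
\end{align}
\item[(d)] $7m/n$, if the output alphabet has $m$ letters.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:proofmain}.
\end{IEEEproof}

\begin{corollary}\label{cor:rates}
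Suppose that $R_j\le b\,j^{-a}$ for all $j\le n$, where $0<a\le1$. Then $H_n(x)$ and $\bar K(x)$ are at most $b'n^{-a}$ for every $x$, where $b'$ depends only on $a$ and $b$.
\end{corollary}
\begin{IEEEproof}
For $a<1$, part (a) gives $r_n\le bn^{-a}/(1-a)$. For $a=1$, use part (b) with $d_n\le b$.
\end{IEEEproof}

The corollary covers nonparametric classes, as well as parametric models that are singular, have boundaries, or have unbounded likelihood ratios. In the parametric case it has no factor $\log n$.

\begin{remark}
By Markov's inequality, the expected posterior mass of $\{x':h^2(x,x')>tr_n\}$ is at most $48/t$. By convexity, the bound on $H_k(x)$ also holds for the squared Hellinger risk of the Bayes predictive law.
\end{remark}

\begin{remark}
Condition \eqref{eq:kappa} holds, for instance, if the likelihood ratios are uniformly bounded. Part (c) then says that the posterior is within a factor $48$ of the best estimator that sees a fixed fraction of the data. Moreover, $R_{j+1}$ is then at most $4\kappa$ times the minimax squared Hellinger risk from $j$ observations. Indeed, replacing an estimate by a nearly closest member of the family at most doubles its Hellinger error, up to an arbitrarily small term.
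\end{remark}

Theorem~\ref{thm:main} rests on an inequality that holds for every prior.

\begin{theorem}\emph{(Risk Inequality)} \label{thm:local}
Let $\mu$ be any prior, let $i_n(x,\mu)<\infty$, and let $n/2\le k\le n$. Then
\begin{align}
\frac n{12}H_k(x)+\sum_{j=k+1}^nK_j(x)\le4\Lambda_n(x)+\beta_k(x), \label{eq:risk}
\end{align}
where $\beta_k(x)\coloneqq i_n(x,\mu)-\E[i_n(X',\mu)]$. If $\mu$ attains $C_n$, then $\beta_k(x)\le0$ for every $x$.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:prooflocal}.
\end{IEEEproof}

\begin{remark}\label{rem:approx}
The function $i_n(x,\mu)-I_n(\mu)$ is called the \emph{bias pressure} in \cite{AM}, where it was observed to track the error of the posterior. Theorem~\ref{thm:local} proves a relation of this kind. In particular, suppose that $\sup_xi_n(x,\mu)$ exceeds the $\mu$-essential infimum of $i_n(\cdot,\mu)$ by at most $\epsilon$. Then $\beta_k\le\epsilon$, and \eqref{eq:main} holds with $r_n+\epsilon/(4n)$ in place of $r_n$. Exact optimality is therefore not required.
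\end{remark}

The next theorem shows that part (b) has the right order. It also shows that the benchmark \eqref{eq:minimax} cannot in general be replaced by the minimax Hellinger risk.

\begin{theorem}\emph{(Necessity of the Logarithm)} \label{thm:sharp}
Let $\ell\ge1$ and $n=2^{\ell+1}$. There is a channel with finite alphabets, and an input $x_0$, such that $n/(2\ell)\le d_n\le6n/\ell$ and every capacity-achieving prior satisfies
\begin{align}
\min\{H_n(x_0),\bar K(x_0)\}\ge\frac14\ge\frac{d_n\log d_n}{80\,n}.
\end{align}
For the same channel, some estimator based on $n$ observations has squared Hellinger risk at most $4/n$ at every input.
\end{theorem}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

For the Gaussian channel the method gives a sharp constant. For $s\ge0$ let $\rho\ge0$ solve $\rho(1+\rho)=s$, and set
\begin{align}
\psi(s)\coloneqq s-2\rho+\log(1+\rho)-\log(1+s). \label{eq:psi}
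\end{align}
The constant $c=1.8609\ldots$ of \cite{DAPS} is the positive solution of $\psi(c^2)=0$; this is their closed form equation written in terms of $\rho$.

\begin{theorem}\emph{(Arbitrary Amplitude Constraints)} \label{thm:gauss}
Let $\X\subset\mathbb{R}^m$ be compact, let $P_x=\mathcal N(x,\mathbf I_m)$, and let $\mu$ attain $C_1$. For every $x\in\X$, a posterior sample $X'$ given one observation satisfies
\begin{align}
\E\big[\|X'-x\|^2\big]\le c^2m. \label{eq:gauss}
\end{align}
In particular, every point of $\X$ is within distance $c\sqrt m$ of the support of $\mu$. Neither statement holds for all $m$ and $\X$ with a smaller constant.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:gaussian}.
\end{IEEEproof}

\section{Some Bounds on the Local Capacity}
\label{sec:bounds}
By \eqref{eq:golden}, every law $Q$ on $\Y^n$ gives the bound
\begin{align}
\Lambda_n(x)\le\sup_{x'\in\X}\Big\{D(P_{x'}^n\|Q)-\frac n{48}h^2(x,x')\Big\}. \label{eq:dual}
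\end{align}
The law $Q$ may depend on $x$. In this section we choose it in four ways.

\begin{prop}\emph{(Two Direct Bounds)} \label{prop:direct}
For every channel, $\Lambda_n(x)\le\sum_{j=1}^nR_j$. Under \eqref{eq:kappa},
\begin{align}
\Lambda_n(x)\le nR_{\lfloor n/(48\kappa)\rfloor+1}.
\end{align}
\end{prop}
\begin{IEEEproof}
Fix $\epsilon>0$ and choose estimators $\hat P_j(\cdot\mid y^{j-1})$ with worst-case risk at most $R_j+\epsilon$. For the first bound, let $Q$ generate $Y_j$ from $\hat P_j$ for each $j$. The chain rule gives $D(P_{x'}^n\|Q)\le\sum_j(R_j+\epsilon)$.

For the second bound, put $l=\lfloor n/(48\kappa)\rfloor$. Let $Q$ generate $Y^l$ from $P_x^l$, and each later output independently from $\hat P_{l+1}(\cdot\mid Y^l)$. Then
\begin{align*}
D(P_{x'}^n\|Q)\le l\kappa\,h^2(x,x')+n(R_{l+1}+\epsilon),
\end{align*}
and $l\kappa\le n/48$. In both cases apply \eqref{eq:dual} and let $\epsilon\to0$.
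\end{IEEEproof}

Without \eqref{eq:kappa}, the law $P_x$ may be at infinite divergence from its Hellinger neighbors. The next proof gets around this by training an estimator on artificial data drawn from $P_x$.

\begin{prop}\emph{(Arbitrary Channels)} \label{prop:general}
For every channel and every $x$,
\begin{align}
\Lambda_n(x)\le(d_n+1)\big(8+\log(d_n+1)\big).
\end{align}
\end{prop}
\begin{IEEEproof}
Fix $d>d_n$, and for $j\le n$ choose estimators $\hat P_j$ with worst-case risk at most $d/j$.

We first construct, for each $0\le l\le n$, a law $S_l$ on $\Y^l$ such that
\begin{align}
D(P_{x'}^l\|S_l)\le2d+\log2\quad\text{if }\;l\,h^2(x,x')\le\tfrac14. \label{eq:block}
\end{align}
The case $l=0$ is trivial. For $l\ge1$ and $w\in\Y^{l-1}$, let $\Gamma_w$ be the $l$-fold product of $\hat P_l(\cdot\mid w)$, and define
\begin{align*}
S_l\coloneqq\int\Gamma_w\,P_x^{l-1}(\rd w).
\end{align*}
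If $l\,h^2(x,x')\le1/4$, then $P_x^{l-1}$ and $P_{x'}^{l-1}$ are within total variation distance $1/2$. Their minimum therefore has mass at least $1/2$. Normalizing it gives a probability measure $\omega$ with $\omega\le2P_x^{l-1}$ and $\omega\le2P_{x'}^{l-1}$. The first inequality gives $S_l\ge\frac12\int\Gamma_w\,\omega(\rd w)$. Hence
\begin{align*}
D(P_{x'}^l\|S_l)
&\stackrel{a)}{\le}\log2+\int D(P_{x'}^l\|\Gamma_w)\,\omega(\rd w)\\
&\stackrel{b)}{\le}\log2+2\int D(P_{x'}^l\|\Gamma_w)\,P_{x'}^{l-1}(\rd w)\\
&\stackrel{c)}{\le}\log2+2l\cdot\frac dl,
\end{align*}
where the labeled inequalities follow from: a) \eqref{eq:dom} and convexity; b) $\omega\le2P_{x'}^{l-1}$; and c) the risk bound for $\hat P_l$. This proves \eqref{eq:block}.

For $t=0,1,2,\dots$ put $l_t=\lfloor2^{-t}n\rfloor$. Let $Q^{(t)}$ generate the first $l_t$ outputs from $S_{l_t}$, and $Y_j$ from $\hat P_j$ for $j>l_t$. Define $Q\coloneqq\sum_{t\ge0}2^{-t-1}Q^{(t)}$.

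Given $x'$, write $u=nh^2(x,x')$ and let $t$ be the least nonnegative integer with $2^t\ge4u$. Then $2^t\le1+8u$, and \eqref{eq:block} applies with $l=l_t$. Since $l_t+1>2^{-t}n$,
\begin{align*}
\sum_{j=l_t+1}^n\frac1j\le1+t\log2.
\end{align*}
By \eqref{eq:dom} and the chain rule,
\begin{align*}
D(P_{x'}^n\|Q)&\le(t+1)\log2+(2d+\log2)+d(1+t\log2)\\
&\le(d+1)\big(3+\log(1+8u)\big).
\end{align*}
Now use $\log v\le\log v_0-1+v/v_0$ with $v=1+8u$ and $v_0=384(d+1)$. This gives
\begin{align*}
D(P_{x'}^n\|Q)-\frac u{48}&\le(d+1)\big(2+\log v_0\big)+\frac1{384}\\
&\le(d+1)\big(8+\log(d+1)\big),
\end{align*}
because $\log384<5.96$. Apply \eqref{eq:dual} and let $d\downarrow d_n$.
\end{IEEEproof}

\begin{prop}\emph{(Finite Output Alphabets)} \label{prop:finite}
If $\Y$ has $m$ letters, then $\Lambda_n(x)\le7m$.
\end{prop}
\begin{IEEEproof}
For a vector $z=(z_y)_{y\in\Y}$ of positive integers, let $\theta_z$ be the law on $\Y$ proportional to $z_y^2$. Give it a weight
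\begin{align*}
w(z)\propto\prod_y\exp\Big(-\tfrac1{96}\big(z_y-\sqrt{np_x(y)}\big)^2\Big),
\end{align*}
and let $Q\coloneqq\sum_zw(z)\theta_z^n$. The sum of a unimodal function over the integers is at most its maximum plus its integral. So each factor has normalizing constant at most $1+\sqrt{96\pi}<\eu^{2.92}$.

Given $x'$, write $p=p_{x'}$ and take $z_y=\lfloor\sqrt{np(y)}\rfloor+1$ and $f(y)=z_y^2/n$. Then $0<\sqrt f-\sqrt p\le n^{-1/2}$. Using $\log v\le v-1$ twice,
\begin{align*}
D(P_{x'}\|\theta_z)&=\sum_yp\log\frac pf+\log\sum_yf\le\sum_y\frac{(f-p)^2}{f}\\
&\le4\sum_y(\sqrt f-\sqrt p)^2\le\frac{4m}n.
\end{align*}
Also $\log(1/w(z))\le2.92\,m+\frac1{96}\big(2nh^2(x,x')+2m\big)$. By \eqref{eq:dom}, $D(P_{x'}^n\|Q)\le7m+\frac n{48}h^2(x,x')$, and \eqref{eq:dual} concludes the proof.
\end{IEEEproof}

\section{A Risk Inequality for the Posterior}
\label{sec:inequality}
Fix a prior $\mu$, an input $x$ with $i_n(x,\mu)<\infty$, and $1\le k\le n$. Let $A$ be the joint law of $(X',Y^k)$, where $Y^k\sim P_x^k$ and $X'$ is a posterior sample. Let $\nu$ be the law of $X'$, and define
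\begin{align}
B(\rd x',\rd y^k)\coloneqq\nu(\rd x')\,P_{x'}^k(\rd y^k). \label{eq:B}
\end{align}
Under $A$ the data come from $x$, while under $B$ they come from $X'$. We bound $D(A\|B)$ from above using the optimality conditions, and from below using a test. Both bounds involve only the mutual information of $\nu$. The total capacity $C_n$, which may be far larger, cancels.

\begin{lem}\label{lem:upper}
We have $\nu\ll\mu$ and
\begin{align}
D(A\|B)+\sum_{j=k+1}^nK_j(x)\le I_n(\nu)+\beta_k(x). \label{eq:upper}
\end{align}
If $\mu$ attains $C_n$, then $\beta_k(x)\le0$.
\end{lem}
\begin{IEEEproof}
Let $M(\rd x',\rd y^k)\coloneqq\mu(\rd x')P_{x'}^k(\rd y^k)$. The laws $A$ and $M$ have the same conditional distribution of $X'$ given $Y^k$, namely the posterior. Hence $D(A\|M)=i_k(x,\mu)<\infty$. Applying the chain rule in the other order,
\begin{align}
i_k(x,\mu)=D(\nu\|\mu)+D(A\|B). \label{eq:swap}
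\end{align}
In particular, both terms are finite and $\nu\ll\mu$. Next,
\begin{align*}
\E[i_n(X',\mu)]&\stackrel{a)}{=}I_n(\nu)+D(Q_n^\nu\|Q_n^\mu)\\
&\stackrel{b)}{\le}I_n(\nu)+D(\nu\|\mu)\\
&\stackrel{c)}{=}I_n(\nu)+i_k(x,\mu)-D(A\|B),
\end{align*}
where the labeled steps follow from: a) \eqref{eq:golden}; b) data processing; and c) \eqref{eq:swap}. The left side equals $i_n(x,\mu)-\beta_k(x)$, so \eqref{eq:upper} follows from \eqref{eq:chain}.

If $\mu$ attains $C_n$, then $\nu\ll\mu$ and Theorem~\ref{thm:KKT} give $\E[i_n(X',\mu)]=C_n\ge i_n(x,\mu)$.
\end{IEEEproof}

The lower bound needs a test between $P_x$ and an approximation of $P_{X'}$. The following lemma controls its error.

\begin{lem}\label{lem:test}
Let $u^2$, $v^2$ and $s^2$ be probability densities, with $u,v,s\ge0$. Let $\phi\coloneqq(u-v)/(u+v)$, with $0/0\coloneqq0$. Then
\begin{align}
\int s^2\phi-\frac14\int(u-v)^2\le2\int(s-v)^2-\frac13\int(u-s)^2. \label{eq:test}
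\end{align}
\end{lem}
\begin{IEEEproof}
Put $\xi=u-v$ and $\eta=s-v$, so that $u-s=\xi-\eta$. Since $v=\frac12(u+v)(1-\phi)$ and $(u+v)\phi=\xi$,
\begin{align*}
v\phi=\tfrac12(1-\phi)\xi,\qquad v^2\phi=\tfrac14(u^2-v^2)+\tfrac14(\phi-2)\xi^2.
\end{align*}
Expanding $s^2=(v+\eta)^2$ gives the pointwise identity
\begin{align*}
s^2\phi-\frac{\xi^2}4=\frac{u^2-v^2}4&+\frac{1+\phi}2\Big(\eta^2-\frac{\xi^2}2\Big)\\
&+\frac{1-\phi}2\Big(-(\xi-\eta)^2\Big).
\end{align*}
The first term integrates to zero. Both expressions in large parentheses are at most $2\eta^2-\frac13(\xi-\eta)^2$. This is clear for the second, and for the first the difference equals $\frac16(\xi+2\eta)^2$. Their weights are nonnegative and sum to one, so integration gives \eqref{eq:test}.
\end{IEEEproof}

\begin{lem}\label{lem:lower}
Let $A$ be any coupling of a prior $\nu$ and $P_x^k$, and let $B$ be given by \eqref{eq:B}. Then
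\begin{align}
\frac k3\,\E\big[h^2(x,X')\big]\le D(A\|B)+3I_k(\nu). \label{eq:lower}
\end{align}
\end{lem}
\begin{IEEEproof}
Assume that the right side is finite. Given $(X',Y^k)\sim A$, draw an auxiliary sample $W\sim P_{X'}^{k-1}$, so that $W-X'-Y^k$ is a Markov chain. Let $\hat P\coloneqq Q^\nu(\cdot\mid W)$ be the predictive law of the prior $\nu$, with density $\hat p$. Then
\begin{align}
\E\big[h^2(P_{X'},\hat P)\big]&\le\E\big[D(P_{X'}\|\hat P)\big]\notag\\
&=I_k(\nu)-I_{k-1}(\nu)\le\frac{I_k(\nu)}k. \label{eq:approx}
\end{align}
By data processing,
\begin{align}
I(W;Y^k)\le I(W;X')=I_{k-1}(\nu)\le I_k(\nu). \label{eq:leak}
\end{align}
Thus $\hat P$ is close to $P_{X'}$ but carries little information about the data.

Put $u=\sqrt{p_x}$, $v=\sqrt{\hat p}$ and $s=\sqrt{p_{X'}}$, and define $\phi$ as in Lemma~\ref{lem:test}. Note that $\phi$ is determined by $W$. Let
\begin{align*}
T\coloneqq-\sum_{j=1}^k\log\big(1+\phi(Y_j)\big).
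\end{align*}
Since $u(Y_j)>0$ almost surely, $T$ is finite and $T\ge-k\log2$.

First condition on $W$, and apply \eqref{eq:DV} to $T$ with reference measure $P_x^k$. We have
\begin{align*}
\int_{u>0}\frac{u^2}{1+\phi}=\int\frac{u(u+v)}2=1-\frac14\int(u-v)^2.
\end{align*}
The marginal law of $Y^k$ is $P_x^k$, so the divergence term averages to $I(W;Y^k)$. Using $\log(1+t)\le t$,
\begin{align}
\E[T]\le I(W;Y^k)-\frac k4\,\E\int(u-v)^2. \label{eq:first}
\end{align}
In particular $T$ is integrable.

Next condition on $(X',W)$, and apply \eqref{eq:DV} to $-T$ with reference measure $P_{X'}^k$. The conditional law of $Y^k$ depends only on $X'$, so the divergence term averages to $D(A\|B)$. Since $\int s^2(1+\phi)=1+\int s^2\phi$,
\begin{align}
-\E[T]\le D(A\|B)+k\,\E\int s^2\phi. \label{eq:second}
\end{align}

Adding \eqref{eq:first} and \eqref{eq:second} and applying Lemma~\ref{lem:test} gives
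\begin{align*}
\frac k3\,\E\big[h^2(x,X')\big]\le{}&D(A\|B)+I(W;Y^k)\\
&+2k\,\E\big[h^2(P_{X'},\hat P)\big].
\end{align*}
The proof is completed by \eqref{eq:approx} and \eqref{eq:leak}.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:local}}
\label{sec:prooflocal}
Combining Lemmas~\ref{lem:upper} and~\ref{lem:lower},
\begin{align*}
\frac k3H_k(x)+\sum_{j=k+1}^nK_j(x)
&\le I_n(\nu)+3I_k(\nu)+\beta_k(x)\\
&\le4I_n(\nu)+\beta_k(x)\\
&\le4\Lambda_n(x)+\frac n{12}H_k(x)+\beta_k(x).
\end{align*}
The last step uses \eqref{eq:local} and $\int h^2(x,x')\,\nu(\rd x')=H_k(x)$. Since $H_k(x)\le2$ and $k/3\ge n/6$, we may subtract $\frac n{12}H_k(x)$ from both sides, which gives \eqref{eq:risk}. The last claim of the theorem is contained in Lemma~\ref{lem:upper}.

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proofmain}
By Theorem~\ref{thm:KKT}, $i_n(x,\mu)\le C_n<\infty$ for every $x$, so Theorem~\ref{thm:local} applies with $\beta_k(x)\le0$. Both terms on the left of \eqref{eq:risk} are nonnegative. The first gives $H_k(x)\le48\Lambda_n(x)/n$. For the second, take $k=\lceil n/2\rceil$. Convexity of relative entropy and $\lfloor n/2\rfloor\ge n/3$ give
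\begin{align*}
\bar K(x)\le\frac1{\lfloor n/2\rfloor}\sum_{j=k+1}^nK_j(x)\le\frac{12\Lambda_n(x)}n.
\end{align*}
Finally, $\Lambda_n(x)\le nr_n$ holds by Proposition~\ref{prop:direct} in cases (a) and (c), by Proposition~\ref{prop:general} in case (b), and by Proposition~\ref{prop:finite} in case (d).

\section{The Amplitude Constrained Gaussian Channel}
\label{sec:gaussian}
In this section we prove Theorem~\ref{thm:gauss}. We keep Lemma~\ref{lem:upper} and replace the test of Lemma~\ref{lem:lower} by a quadratic one.

After a translation we may take $x=0$. Let $s\coloneqq\E[\|X'\|^2]/m$, and let $\rho\ge0$ solve $\rho(1+\rho)=s$. Lemma~\ref{lem:upper} with $n=k=1$, followed by the capacity formula under an average power constraint, gives
\begin{align}
D(A\|B)\le I_1(\nu)\le\frac m2\log(1+s). \label{eq:gupper}
\end{align}
Let $g(y)=-\rho\|y\|^2/2$. Under $A$ the output is standard normal, so $\E[g(Y)]=-\rho m/2$. For $Z\sim\mathcal N(0,\mathbf I_m)$,
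\begin{align*}
\log\E\big[\eu^{g(x'+Z)}\big]=-\frac m2\log(1+\rho)-\frac{\rho\|x'\|^2}{2(1+\rho)}.
\end{align*}
Applying \eqref{eq:DV} conditionally on $X'$ and averaging,
\begin{align}
D(A\|B)&\ge\frac m2\Big(-\rho+\log(1+\rho)+\frac{\rho s}{1+\rho}\Big)\notag\\
&=\frac m2\big(s-2\rho+\log(1+\rho)\big). \label{eq:glower}
\end{align}
Together, \eqref{eq:gupper} and \eqref{eq:glower} say that $\psi(s)\le0$. Now $\psi(0)=0$, and
\begin{align*}
\psi'(s)=1-\frac1{1+\rho}-\frac1{1+s}
\end{align*}
increases strictly from $-1$ to $1$. So $\psi$ has exactly one positive zero, $c^2$, and is positive beyond it. Hence $s\le c^2$, which is \eqref{eq:gauss}. The statement about the support follows because $X'$ lies in the support of $\mu$ almost surely.

For sharpness, let $\X$ be the ball of radius $\bar R_m$ centered at the origin. By the main theorem of \cite{DAPS}, the uniform distribution on its boundary achieves capacity, and $\bar R_m/\sqrt m\to c$. The origin is at distance $\bar R_m$ from every point of that support. This concludes the proof.

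The same example shows that $\bar R_m\le c\sqrt m$ for every $m$, so the limit found in \cite{DAPS} is also an upper bound. Theorem~\ref{thm:gauss} applies to general MIMO channels as well.

\begin{corollary}
Let $Y=GX+Z$, where $G$ is any matrix, $Z$ is standard normal, and $X$ is confined to any compact set. For every admissible $x$, the support of every capacity-achieving input contains a point $x'$ with
\begin{align*}
\|G(x'-x)\|\le c\sqrt{\operatorname{rank}G}.
\end{align*}
\end{corollary}
\begin{IEEEproof}
The projection of $Y$ onto the range of $G$ is a sufficient statistic. Apply Theorem~\ref{thm:gauss} in that subspace to the image of the constraint set.
\end{IEEEproof}

\section{Discussion}
\label{sec:discussion}
The problems \eqref{eq:capacity} and \eqref{eq:minimax} have different solutions, but we have shown that a solution of the first attains every polynomial rate of the second. The proof uses no information about the support of the optimal input. For this reason it applies to channels whose optimal input is not known even qualitatively.

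The results have three limitations. First, the prior depends on $n$ and is assumed to exist, at least in the approximate sense of Remark~\ref{rem:approx}. We have not addressed how to compute it. Second, the relative entropy bound is for an average of predictive laws over the second half of the sample. For the posterior at a single time the general bound is in Hellinger distance. Third, the constants in Theorem~\ref{thm:main} have not been optimized.

The example behind Theorem~\ref{thm:sharp} is far from convex. It would be interesting to know whether the factor $\log d_n$ can be removed for every convex family of laws. Another open direction is to extend Lemma~\ref{lem:lower} to channels with memory.

\appendix[Proof of Theorem~\ref{thm:sharp}]
Let $N=\lceil\eu^{2n/\ell}\rceil$. The inputs are $x_0$ and the vectors $a\in\{1,\dots,N\}^\ell$. The outputs are an erasure symbol $*$ and the pairs $(t,b)$ with $1\le t\le\ell$ and $1\le b\le N$. The input $x_0$ always produces $*$. The input $a$ produces $(t,a_t)$ with probability $\pi_t=2^{-t-1}$, and produces $*$ with probability $1-\pi$, where $\pi=\sum_t\pi_t\in[\frac14,\frac12)$.

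\emph{The optimal input avoids $x_0$.} Let $\mu_0$ be uniform on the vectors $a$. Each coordinate that is observed contributes $\log N$ to the log-likelihood ratio. Since $n\pi_t\ge1$,
\begin{align*}
i_n(a,\mu_0)=\log N\sum_t\big(1-(1-\pi_t)^n\big)\ge\frac\ell2\log N\ge n.
\end{align*}
This value does not depend on $a$, so it equals $I_n(\mu_0)$. On the other hand, $i_n(x_0,\mu_0)=-n\log(1-\pi)<n$. By \eqref{eq:golden}, any prior $\mu$ with $\mu(\{x_0\})>0$ has
\begin{align*}
I_n(\mu)\le\int i_n(x,\mu_0)\,\mu(\rd x)<I_n(\mu_0),
\end{align*}
and is not optimal.

Under an optimal prior, therefore, $X'$ is always a vector $a$, and $h^2(x_0,a)\ge\pi$. Also, every predictive law gives $*$ probability $1-\pi$. Hence $H_n(x_0)\ge\pi\ge1/4$ and $\bar K(x_0)=-\log(1-\pi)\ge1/4$.

\emph{The minimax risk.} The intervals $(\pi_t/2,\pi_t]$ are disjoint, so for $j\ge1$
\begin{align}
\sum_t\pi_t(1-\pi_t)^{j-1}\le2\int_0^1(1-v)^{j-1}\rd v=\frac2j. \label{eq:missing}
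\end{align}
At step $j$, use the predictive law $Q^{\mu_0}(\cdot\mid Y^{j-1})$, with one change. If no symbol other than $*$ has been seen, give this law weight $1/(2j)$ and put the remaining weight on $*$. The risk at $x_0$ is at most $-\log(1-\frac1{2j})\le1/j$. By \eqref{eq:dom} and \eqref{eq:missing}, the risk at $a$ is at most
\begin{align*}
\frac{2\log N}j+\Big(\frac34\Big)^{j-1}\log(2j)\le\frac{2\log N+4}j.
\end{align*}
Here we used that the log-concave sequence $j(3/4)^{j-1}\log(2j)$ peaks at $j=5$, where it is less than $4$. Since $\log N\le2n/\ell+\log2$ and $n/\ell\ge4$, we get $d_n\le6n/\ell$. Conversely,
\begin{align*}
d_n\ge R_1\ge I_1(\mu_0)=\pi\log N\ge\frac n{2\ell}.
\end{align*}
Because $\log(6n)\le3.2\,\ell$, it follows that $d_n\log d_n\le20n$.

\emph{The Hellinger risk.} Estimate the input by $x_0$ if only erasures were seen, and otherwise by any vector that agrees with the observed coordinates. The loss at $x_0$ is zero. At $a$, the squared Hellinger loss is at most twice the sum of $\pi_t$ over the unobserved coordinates. By \eqref{eq:missing} with $j=n+1$, its mean is at most $4/n$. This concludes the proof.

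\begin{thebibliography}{99}
\bibitem{GSV} D. Guo, S. Shamai, and S. Verd\'u, ``Mutual information and minimum mean-square error in Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, pp.~1261--1282, 2005.
\bibitem{Bernardo} J. M. Bernardo, ``Reference posterior distributions for Bayesian inference,'' \emph{J. Roy. Statist. Soc. B}, vol.~41, pp.~113--147, 1979.
\bibitem{BBM} J. O. Berger, J. M. Bernardo, and M. Mendoza, ``On priors that maximize expected information,'' in \emph{Recent Developments in Statistics and Their Applications}, 1989.
\bibitem{Smith} J. G. Smith, ``The information capacity of amplitude- and variance-constrained scalar Gaussian channels,'' \emph{Inf. Control}, vol.~18, pp.~203--219, 1971.
\bibitem{SBD} S. Shamai and I. Bar-David, ``The capacity of average and peak-power-limited quadrature Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~41, pp.~1060--1071, 1995.
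\bibitem{DAPS} A. Dytso, M. Al, H. V. Poor, and S. Shamai, ``On the capacity of the peak power constrained vector Gaussian channel: An estimation theoretic perspective,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, pp.~3907--3921, 2019.
\bibitem{Berry} J. C. Berry, ``Minimax estimation of a bounded normal mean vector,'' \emph{J. Multivariate Anal.}, vol.~35, pp.~130--139, 1990.
\bibitem{BD} L. Barletta and A. Dytso, ``On the evolution of the capacity-achieving input support for the amplitude-constrained AWGN channel,'' arXiv:2609.10039, 2026.
\bibitem{Fan} L. Fan, J. Zou, J. Gao, and J. Wang, ``Support transitions and the high-amplitude counting law for the peak-constrained scalar Gaussian channel,'' arXiv:2612.08808, 2026.
\bibitem{Kemperman} J. H. B. Kemperman, ``On the Shannon capacity of an arbitrary channel,'' \emph{Indag. Math.}, vol.~77, pp.~101--115, 1974.
\bibitem{Haussler} D. Haussler, ``A general minimax result for relative entropy,'' \emph{IEEE Trans. Inf. Theory}, vol.~43, pp.~1276--1280, 1997.
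\bibitem{YB} Y. Yang and A. Barron, ``Information-theoretic determination of minimax rates of convergence,'' \emph{Ann. Statist.}, vol.~27, pp.~1564--1599, 1999.
\bibitem{Compton} S. Compton, G. Lugosi, J. Mourtada, J. Qian, and N. Zhivotovskiy, ``Ratio covers of convex sets and optimal mixture density estimation,'' arXiv:2602.16142, 2026.
\bibitem{Komaki} F. Komaki, ``Bayesian predictive densities based on latent information priors,'' \emph{J. Statist. Plann. Inference}, vol.~141, pp.~3705--3715, 2011.
\bibitem{BG} M. Bondaschi and M. Gastpar, ``The conditional regret-capacity theorem for batch universal prediction,'' arXiv:2508.10282, 2025.
\bibitem{GGV} S. Ghosal, J. K. Ghosh, and A. W. van der Vaart, ``Convergence rates of posterior distributions,'' \emph{Ann. Statist.}, vol.~28, pp.~500--531, 2000.
\bibitem{Zhang} T. Zhang, ``From $\epsilon$-entropy to KL-entropy: Analysis of minimum information complexity density estimation,'' \emph{Ann. Statist.}, vol.~34, pp.~2180--2210, 2006.
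\bibitem{CB} B. S. Clarke and A. R. Barron, ``Jeffreys' prior is asymptotically least favorable under entropy risk,'' \emph{J. Statist. Plann. Inference}, vol.~41, pp.~37--60, 1994.
\bibitem{AM} M. C. Abbott and B. B. Machta, ``Far from asymptopia,'' \emph{Entropy}, vol.~25, art.~434, 2023; arXiv:2205.03343.
\bibitem{MTAM} H. H. Mattingly, M. K. Transtrum, M. C. Abbott, and B. B. Machta, ``Maximizing the information learned from finite data selects a simple model,'' \emph{Proc. Natl. Acad. Sci. USA}, vol.~115, pp.~1760--1765, 2018.
\bibitem{LeCam} L. Le Cam, ``Convergence of estimates under dimensionality restrictions,'' \emph{Ann. Statist.}, vol.~1, pp.~38--53, 1973.
\bibitem{Birge} L. Birg\'e, ``Approximation dans les espaces m\'etriques et th\'eorie de l'estimation,'' \emph{Z. Wahrsch. Verw. Gebiete}, vol.~65, pp.~181--237, 1983.
\bibitem{BB} Y. Baraud and L. Birg\'e, ``Rho-estimators revisited: General theory and applications,'' \emph{Ann. Statist.}, vol.~46, pp.~3767--3804, 2018.
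\bibitem{XR} A. Xu and M. Raginsky, ``Information-theoretic analysis of generalization capability of learning algorithms,'' in \emph{Adv. Neural Inf. Process. Syst.}, 2017.
\bibitem{PW} Y. Polyanskiy and Y. Wu, \emph{Information Theory: From Coding to Learning}. Cambridge Univ. Press, 2025.
\end{thebibliography}
\end{document}
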